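# A short proof of the convergence rate of thresholded covariance estimates for high-dimensional time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Xu and Wu [*Ann. Statist.* **41** (2013) 2994–3021] bounded the Frobenius risk of the thresholded sample covariance matrix of a stationary process with polynomial moments. Their proof rests on Nagaev inequalities for dependent variables. We give a short, self-contained proof that uses no Nagaev inequality, for dependent or independent variables. By cutting the square function of a symmetric martingale at a fixed level, we write each estimation error as a sub-Gaussian variable plus a remainder that is small in $\mathcal L^q$. One argument covers all three dependence regimes. It also yields their spectral norm bound, with one of its terms removed.

## 1. Introduction

Principal component analysis, classification and portfolio selection all require an estimate of a covariance matrix, often from serially dependent data of high dimension. Let $\mathbf z_1,\dots,\mathbf z_n$ be mean zero observations in $\mathbb R^p$ with common covariance matrix $\Sigma=(\sigma_{jk})$. The sample covariance matrix

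$$\hat\Sigma_n=(\hat\sigma_{jk})=n^{-1}\sum_{i=1}^n\mathbf z_i\mathbf z_i^\top$$

is a poor estimate when $p$ is large. If most entries of $\Sigma$ are small, it can be improved by setting its small entries to zero. Bickel and Levina (2008) and Cai and Zhou (2012) studied this procedure for independent observations.

Chen, Xu and Wu (2013), abbreviated CXW below, treated time series under the functional dependence measure of Wu (2005). Their main result, Theorem 2.1 of that paper, bounds the risk by a bias term, a polynomial term and a Gaussian-type term. The last two take different forms in three ranges of the dependence parameter. The difficult part of the proof is contained in the Nagaev inequalities of Liu, Xiao and Wu (2013). Later versions of these inequalities appear in Wu and Wu (2016), Jirak (2026) and Jirak and Wu (2026). The method in this line of work is to form independent blocks, apply the inequality of Fuk and Nagaev (1971) to them, and combine the resulting tail bounds over all lags.

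This paper takes a more direct route. The coupling that defines the dependence measure already provides a conditionally symmetric martingale for each lag. Such a martingale is sub-Gaussian until its square function reaches a given level, and the remainder is controlled by the excess over that level. Since the square function is a sum of *nonnegative* terms, a brief leave-out calculation bounds this excess. The triangle inequality then adds up the lags. Section 2.1 states the results and derives them from this splitting, and Section 2.2 proves the splitting. Section 2.3 compares the argument with earlier ones and gives the sources of its ingredients.

We end with notation. Write $x\wedge y=\min(x,y)$, $x_+=\max(x,0)$ and $\|X\|_w=(\mathbb E|X|^w)^{1/w}$. The Frobenius and spectral norms are $|\cdot|_F$ and $\rho(\cdot)$. The symbol $c_q$ denotes a positive constant that depends only on $q$ and may change between appearances. All other constants, including those implicit in $\lesssim$, depend only on the parameters $q,\alpha,\mu,C_0$ of Theorem 2.1. Throughout, $n\ge2$.

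## 2. Thresholded covariance estimation for high-dimensional stationary processes

Let $\mathbf e_i,\mathbf e_i'$, $i\in\mathbb Z$, be i.i.d. random vectors and put $\mathcal F_i=(\dots,\mathbf e_{i-1},\mathbf e_i)$. We observe the mean zero process

$$\mathbf z_i=(Z_{1i},\dots,Z_{pi})^\top=\mathbf g(\mathcal F_i),$$

where $\mathbf g$ is measurable. For a threshold $u>0$, the estimate of $\Sigma$ is

$$T_u(\hat\Sigma_n)=\bigl(\hat\sigma_{jk}\,\mathbb I(|\hat\sigma_{jk}|\ge u)\bigr)_{j,k\le p}.$$

### 2.1. Asymptotic results

If $X$ is a function of $(\mathbf e_i)$, let $X^{(m)}$ be the same function with $\mathbf e_m$ replaced by $\mathbf e_m'$. The functional dependence measure and its tail sums are

$$\theta_{l,w,j}=\|Z_{jl}-Z_{jl}^{(0)}\|_w,\qquad \Theta_{m,w}=\max_{j\le p}\sum_{l\ge m}\theta_{l,w,j}.$$

The bias of thresholding is measured by

$$D(u)=\frac1{p^2}\sum_{j,k=1}^p(u^2\wedge\sigma_{jk}^2).$$

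**Theorem 2.1.** *Let $q>2$, $\alpha>0$ and $\gamma=1/2-1/q$. Suppose that $\max_j\|Z_{ji}\|_{2q}\le\mu$ and $\Theta_{m,2q}\le C_0m^{-\alpha}$ for all $m\ge1$. Let $L_n=1$, $\log n$ or $n^{\gamma-\alpha}$ according as $\alpha>\gamma$, $\alpha=\gamma$ or $\alpha<\gamma$. Then there is a constant $c>0$ such that, for all $u>0$,*

$$p^{-2}\,\mathbb E|T_u(\hat\Sigma_n)-\Sigma|_F^2\lesssim D(u)+\Psi(u),\tag{1}$$

*where*

$$\Psi(u)=\min\Bigl(\frac1n,\ \frac{u^{2-q}}{n^{q/2}},\ u^{2-q}n^{1-q}L_n^q+\frac{e^{-cnu^2}}n\Bigr).$$

The hypotheses are exactly those of CXW, and their conclusion follows from (1).

**Corollary 2.2** (CXW, Theorem 2.1). *Under the conditions of Theorem 2.1, let $\tilde\beta=(3+2q(\alpha\wedge\gamma))/(1+q)$ and*

$$H(u)=\begin{cases}u^{2-q}n^{1-q},&\alpha>\gamma,\\ u^{2-q}n^{1-q}(\log n)^{1+q},&\alpha=\gamma,\\ u^{2-q}n^{-q(\alpha+1/2)},&\alpha<\gamma,\end{cases}\qquad \nu=\begin{cases}n,&\alpha>\gamma,\\ n(\log n)^{-2},&\alpha=\gamma,\\ n^{\tilde\beta},&\alpha<\gamma.\end{cases}$$

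*Put $G(u)=(\nu^{-1}+u^2)e^{-\nu u^2}$. Then, for a constant $C>0$ independent of $u$, $n$ and $p$,*

$$p^{-2}\,\mathbb E|T_u(\hat\Sigma_n)-\Sigma|_F^2\lesssim D(u)+\min\Bigl(\frac1n,\ \frac{u^{2-q}}{n^{q/2}},\ H(u)+G(Cu)\Bigr).$$

All three entries of the minimum come from the next proposition, which is proved in Section 2.2. Its variable $A$ produces the Gaussian-type term, and $B$ produces the polynomial term.

**Proposition 2.3.** *Let $q>2$ and $\gamma=1/2-1/q$. Let $X_i=h_i(\mathcal F_i)\in\mathcal L^q$, $1\le i\le n$, have mean zero, and suppose that $\delta_l=\max_i\|X_i-X_i^{(i-l)}\|_q$, $l\ge0$, is summable. Put*

$$\tau=2^{(q-2)/4}\sqrt n\sum_{l\ge0}\delta_l,\qquad R=n^{1/q}\sum_{l\ge0}\bigl((l+1)\wedge n\bigr)^\gamma\delta_l.$$

*Then $\sum_{i=1}^nX_i=A+B$, where*

$$\mathbb Ee^{\lambda A}\le e^{\lambda^2\tau^2/2}\quad(\lambda\in\mathbb R),\qquad \|B\|_q\le c_qR.$$

*Proof of Theorem 2.1.* Fix $j,k$, and write $\sigma=\sigma_{jk}$ and $\xi=\hat\sigma_{jk}-\sigma$. We first show that

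$$\bigl|\hat\sigma_{jk}\mathbb I(|\hat\sigma_{jk}|\ge u)-\sigma\bigr|\le\tfrac32(u\wedge|\sigma|)+3|\xi|\,\mathbb I(|\xi|>u/2).\tag{2}$$

The left side is $|\xi|$ if the entry is kept, and is $|\sigma|<u+|\xi|$ if it is deleted. This settles the case $|\xi|>u/2$. If $|\xi|\le u/2$, a kept entry has $|\xi|\le u/2\le|\sigma|$ and a deleted entry has $|\sigma|<3u/2$. So (2) holds in this case too. Squaring (2) and summing over $j,k$ reduces the theorem to

$$\mathbb E\,\xi^2\mathbb I(|\xi|>u/2)\lesssim\Psi(u).\tag{3}$$

Apply Proposition 2.3 to $X_i=Z_{ji}Z_{ki}-\sigma$, so that $n\xi=A+B$. Hölder's inequality gives $\delta_l\le\mu(\theta_{l,2q,j}+\theta_{l,2q,k})$. Hence $\delta_0\le4\mu^2$ and $\sum_{l\ge m}\delta_l\le2\mu C_0m^{-\alpha}$ for $m\ge1$. It follows that $\tau^2\le Kn$ for a constant $K>0$. Summation by parts gives

$$n^{-1/q}R=\sum_{m=0}^{n-1}\bigl((m+1)^\gamma-m^\gamma\bigr)\sum_{l\ge m}\delta_l\lesssim1+\sum_{m=1}^{n-1}m^{\gamma-1-\alpha}\lesssim L_n.$$

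In the bound for $\mathbb Ee^{\lambda A}$, take $\lambda=\zeta/\sqrt{2Kn}$ and average over an independent standard normal $\zeta$. We obtain

$$\mathbb Ee^{A^2/(4Kn)}\le\sqrt2,\qquad\|B\|_q\lesssim n^{1/q}L_n.\tag{4}$$

Since $L_n\lesssim n^\gamma$, (4) implies $\|\xi\|_q\lesssim n^{-1/2}$. The left side of (3) is at most $\|\xi\|_q^2$, and also at most $(u/2)^{2-q}\|\xi\|_q^q$. This gives the first two entries of $\Psi(u)$.

For the third, put $y=nu/4$. Using $n|\xi|\le2\max(|A|,|B|)$ and then $A^2\le8Kne^{A^2/(8Kn)}$, we have

$$\begin{aligned}\tfrac14n^2\xi^2\mathbb I(|\xi|>u/2)&\le A^2\mathbb I(|A|>y)+B^2\mathbb I(|B|>y)\\&\le8Kn\,e^{-y^2/(8Kn)}e^{A^2/(4Kn)}+y^{2-q}|B|^q.\end{aligned}$$

Taking expectations and using (4) completes the proof of (3), with $c=1/(128K)$. $\square$

*Proof of Corollary 2.2.* By definition, $u^{2-q}n^{1-q}L_n^q\le H(u)/\log2$. Since $\tilde\beta\le1$ and $(\log n)^{-2}\le3$, we always have $\nu\le3n$. Thus $G(Cu)\ge(3n)^{-1}e^{-cnu^2}$ for $C=(c/3)^{1/2}$. $\square$

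The spectral norm requires no further probabilistic work. Let $D_*(u)=\max_k\sum_j(u\wedge|\sigma_{jk}|)$.

**Theorem 2.4.** *Under the conditions of Theorem 2.1,*

$$\bigl\|\rho\bigl(T_u(\hat\Sigma_n)-\Sigma\bigr)\bigr\|_2\lesssim D_*(u)+p\,\Psi(u)^{1/2}.$$

*Proof.* The spectral norm cannot decrease when the entries of a matrix are replaced by upper bounds for their absolute values. Use the bounds (2). Their first terms form a symmetric matrix, whose spectral norm is at most its largest column sum $\frac32D_*(u)$. Their second terms form a matrix whose expected squared Frobenius norm is $\lesssim p^2\Psi(u)$, by (3). $\square$

With the comparison made in the proof of Corollary 2.2, this implies Theorem 2.3 of CXW. It also shows that the additional term $M_*(u/2)$ in that theorem can be dropped.

### 2.2. Splitting partial sums

We need the square function inequality [Burkholder (1973)]: for $q>2$ and martingale differences $b_1,\dots,b_n\in\mathcal L^q$,

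$$\mathbb E\Bigl|\sum_ib_i\Bigr|^q\le c_q\,\mathbb E\Bigl(\sum_ib_i^2\Bigr)^{q/2}.\tag{5}$$

For completeness we recall its proof in this range of $q$. Let $M_i$ be the partial sums and $M^*=\max_i|M_i|$. Taylor's formula for $|x|^q$ at each step gives $\mathbb E|M_n|^q\le q^2\,\mathbb E[(M^*)^{q-2}\sum_ib_i^2]$. Now apply Hölder's inequality and Doob's bound $\|M^*\|_q\le2\|M_n\|_q$.

Call $d_1,\dots,d_n$ *conditionally symmetric* if, for each $i$, the vectors $(d_1,\dots,d_{i-1},d_i)$ and $(d_1,\dots,d_{i-1},-d_i)$ have the same law. The first lemma splits the sum of such a sequence, and the second bounds the remainder.

**Lemma 2.5.** *Let $d_1,\dots,d_n\in\mathcal L^q$ be conditionally symmetric, where $q>2$, and let $V=\sum_id_i^2$. For every $t\ge0$ we can write $\sum_id_i=A+B$ with*

$$\mathbb Ee^{\lambda A}\le e^{\lambda^2t/2}\quad(\lambda\in\mathbb R),\qquad\mathbb E|B|^q\le c_q\,\mathbb E(V-t)_+^{q/2}.$$

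*Proof.* Let $V_i=d_1^2+\dots+d_i^2$, with $V_0=0$, and put

$$a_i=\operatorname{sgn}(d_i)\,(V_i\wedge t-V_{i-1}\wedge t)^{1/2},\qquad b_i=d_i-a_i.$$

Take $A=\sum_ia_i$ and $B=\sum_ib_i$. Since $a_i$ lies between $0$ and $d_i$, we have $a_i^2+b_i^2\le d_i^2$. Therefore

$$\sum_ia_i^2=V\wedge t,\qquad\sum_ib_i^2\le(V-t)_+.$$

Given $d_1,\dots,d_{i-1}$, both $a_i$ and $b_i$ are odd functions of $d_i$. So the $b_i$ are martingale differences, and (5) gives the bound for $B$. For the same reason, $e^{\lambda a_i-\lambda^2a_i^2/2}$ has the same conditional mean as $\cosh(\lambda a_i)e^{-\lambda^2a_i^2/2}$, which is at most $1$. Hence

$$\mathbb Ee^{\lambda A-\lambda^2t/2}\le\mathbb E\prod_ie^{\lambda a_i-\lambda^2a_i^2/2}\le1.\qquad\square$$

**Lemma 2.6.** *Let $r>1$, and let $\eta_1,\dots,\eta_n\ge0$ satisfy $\|\eta_i\|_r\le s$. Suppose that each $\eta_i$ is independent of $(\eta_j)_{j\notin J_i}$ for some set $J_i\subset\{1,\dots,n\}$ with at most $\kappa$ elements. Then, for $V=\sum_i\eta_i$ and $t=2^{r-1}ns$,*

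$$\mathbb E(V-t)_+^r\le2^{r-1}n\kappa^{r-1}s^r.$$

*Proof.* Put $U=(V-t)_+$, $N_i=\sum_{j\in J_i}\eta_j$ and $U_i=(V-N_i-t)_+$. Then $U_i\le U\le U_i+N_i$, and $U_i$ is independent of $\eta_i$. By Hölder's inequality and $\|N_i\|_r\le\kappa s$,

$$\mathbb E\,\eta_iU^{r-1}\le2^{r-1}\bigl(\mathbb E\eta_i\,\mathbb EU_i^{r-1}+\mathbb E\,\eta_iN_i^{r-1}\bigr)\le2^{r-1}\bigl(s\,\mathbb EU^{r-1}+\kappa^{r-1}s^r\bigr).$$

Sum over $i$ and use $VU^{r-1}=U^r+tU^{r-1}$ to get

$$\mathbb EU^r+t\,\mathbb EU^{r-1}\le t\,\mathbb EU^{r-1}+2^{r-1}n\kappa^{r-1}s^r.$$

The terms containing $t$ are finite and cancel. $\square$

*Proof of Proposition 2.3.* Write $X_{i,l}=\mathbb E(X_i\mid\mathbf e_{i-l},\dots,\mathbf e_i)$ for $l\ge0$, and $X_{i,-1}=0$. Define

$$d_{i,l}=X_{i,l}-X_{i,l}^{(i-l)}=\mathbb E\bigl(X_i-X_i^{(i-l)}\bigm|\mathbf e'_{i-l},\mathbf e_{i-l},\dots,\mathbf e_i\bigr).$$

Then $\|d_{i,l}\|_q\le\delta_l$. Let $\mathcal E=\sigma(\mathbf e_i:i\in\mathbb Z)$. Integrating out $\mathbf e'_{i-l}$ gives $\mathbb E(d_{i,l}\mid\mathcal E)=X_{i,l}-X_{i,l-1}$. By martingale convergence, $X_{i,l}\to X_i$ in $\mathcal L^q$ as $l\to\infty$. Thus

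$$\sum_{i=1}^nX_i=\mathbb E\Bigl(\sum_{l\ge0}\sum_{i=1}^nd_{i,l}\Bigm|\mathcal E\Bigr),\tag{6}$$

where the series converges absolutely in $\mathcal L^q$. Lags with $\delta_l=0$ contribute nothing and are omitted. If no lag remains, take $A=B=0$.

Fix $l$. Exchanging $\mathbf e_{i-l}$ and $\mathbf e'_{i-l}$ preserves the law of the innovations. It changes the sign of $d_{i,l}$ and leaves $d_{i+1,l},\dots,d_{n,l}$ unchanged. So the reversed sequence $d_{n,l},\dots,d_{1,l}$ is conditionally symmetric.

Moreover, $d_{i,l}$ involves only innovations with indices in $[i-l,i]$, and is therefore independent of $(d_{j,l})_{|j-i|>l}$. Apply Lemma 2.6 with

$$\eta_i=d_{i,l}^2,\qquad r=q/2,\qquad s=\delta_l^2,\qquad\kappa=(2l+1)\wedge n,$$

and apply Lemma 2.5 at the same level $t_l=2^{q/2-1}n\delta_l^2$. Since $(r-1)/q=\gamma$, we obtain $\sum_id_{i,l}=A_l+B_l$ with

$$\mathbb Ee^{\lambda A_l}\le e^{\lambda^2t_l/2},\qquad\|B_l\|_q\le c_qn^{1/q}\bigl((l+1)\wedge n\bigr)^\gamma\delta_l.$$

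The first bound implies $\|A_l\|_2\le\sqrt{t_l}$, and $\sum_l\sqrt{t_l}=\tau$. So $\sum_lA_l$ and $\sum_lB_l$ converge absolutely, almost surely and in $\mathcal L^2$. Let $A$ and $B$ be their conditional expectations given $\mathcal E$. By (6), $A+B=\sum_iX_i$. The inequalities of Jensen and Minkowski give $\|B\|_q\le c_qR$. Finally, the weights $w_l=\sqrt{t_l}/\tau$ sum to one, so convexity gives

$$\mathbb Ee^{\lambda A}\le\mathbb Ee^{\lambda\sum_lA_l}\le\sum_lw_l\,\mathbb Ee^{\lambda A_l/w_l}\le e^{\lambda^2\tau^2/2}.\qquad\square$$

**Remark.** Proposition 2.3 does not assume stationarity. By Markov's inequality it also yields

$$\mathbb P\Bigl(\Bigl|\sum_iX_i\Bigr|>x\Bigr)\le2e^{-x^2/(8\tau^2)}+c_q(R/x)^q,\qquad x>0.$$

An inequality of Nagaev type is thus a by-product of the argument.

### 2.3. Comparison with earlier results

CXW divide the error of each entry among three events. They invoke a moment inequality for dependent sums and a separate Nagaev inequality for each regime, and then integrate the tail bounds. Those Nagaev inequalities, due to Liu, Xiao and Wu (2013), in turn require blocking, the Fuk–Nagaev inequality for independent sums, and a division of the deviation level among the lags. Among the recent treatments, Jirak (2026, Lemma A.1) groups the lags dyadically, and Jirak and Wu (2026, Lemma 8.2) add the contributions of individual lags. Both retain the blocking argument.

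The proof above replaces this chain with Lemmas 2.5 and 2.6. It forms no block sums, quotes no deviation inequality and integrates no tail probabilities. Its deepest external inputs are Doob's maximal inequality and martingale convergence. The three regimes are simply the three possible orders of $\sum_{m<n}m^{\gamma-1-\alpha}$.

For $\alpha\le\gamma$, the bound (1) has a smaller Gaussian-type term than that of CXW, and at $\alpha=\gamma$ it saves a factor $\log n$ in the polynomial term. We do not claim the underlying tail estimate as new. A Gaussian term on the scale $\sqrt n$ in every regime is already in Wu and Wu (2016, Theorem 2). The inequality of Jirak and Wu (2026), which also covers weights and maxima, is formulated with a sum over lags that has the order of $R$ for unit weights. The contribution here is the proof through Proposition 2.3.

Several ingredients have earlier sources.

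- The expansion in the differences $X_{i,l}-X_{i,l-1}$, with its reversed martingale structure, is the starting point of Liu, Xiao and Wu (2013).
- Symmetrizing a martingale by a conditionally independent copy is standard in decoupling theory [de la Peña and Giné (1999)].
- Stopping a martingale when its square function reaches a level is a classical device [Burkholder and Gundy (1970)]. The exponential supermartingale in Lemma 2.5 is found in Hitczenko (1990) and de la Peña (1999).
- Lemma 2.6 adapts the leave-one-out proof of the inequality of Rosenthal (1970) for nonnegative variables. We apply it to $(V-t)_+$ in place of $V$, which makes the term involving the means cancel.
- Entrywise bounds similar to (2) are common in the analysis of thresholding; see Cai and Zhou (2012).
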